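# A short proof of decay to grossly determined solutions for the scalar BGK model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sukhtayev and Zumbrun proved that solutions of the scalar BGK model approach grossly determined solutions at the rate $e^{-t}$. Their proof uses a non-selfadjoint eigenfunction expansion in a rigged Hilbert space. We give a short proof from Duhamel's formula, Young's inequality and Plancherel's theorem. The main observation is that, once the slow mode is removed, the density solves a renewal equation with a nonnegative kernel of mass at most one. The proof also gives the best $L^2$ constant at each frequency and the optimal Sobolev exponent.

## 1. The theorem

Let $w(v)=\pi^{-1/2}e^{-v^2}$, and consider
$$
\partial_tF+v\,\partial_xF=-F+\int_{\mathbb R}F(t,x,r)\,w(r)\,dr,\qquad F(0)=F_0 .
$$
Let $H=L^2(\mathbb R,w\,dv)$, with norm $\|\cdot\|$ and **bilinear** pairing $[f,\phi]=\int f\phi\,w\,dv$. Let $H^1_w=\{f:f,f'\in H\}$, and let $H^{-1}_w$ be its dual under this pairing.

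The equation is a bounded perturbation of free transport, so it has a unique mild solution for each $F_0\in L^2(\mathbb R;H)$. After Fourier transformation in $x$,
$$
\hat F(t,\xi)=e^{-t}e^{tA_\xi}\hat F_0(\xi),\qquad A_\xi f=-i\xi vf+[f,1].
$$
We usually drop the index $\xi$. The operator $A$ generates a group on $H$. It is symmetric for $[\cdot,\cdot]$, and hence so is $e^{tA}$.

Put
$$
K(t)=[e^{-i\xi vt},1]=e^{-\xi^2t^2/4},\qquad m=\int_0^\infty K\,dt=\frac{\sqrt\pi}{|\xi|}.
$$
If $|\xi|<\sqrt\pi$, that is, if $m>1$, there is a unique $a=a(\xi)\in(0,1]$ with
$$
\int_0^\infty e^{-as}K(s)\,ds=1. \tag{1}
$$
It decreases continuously and strictly from $1$ to $0$ as $|\xi|$ goes from $0$ to $\sqrt\pi$. Set
$$
\psi(v)=\frac1{a+i\xi v}=\int_0^\infty e^{-as}e^{-i\xi vs}\,ds,\qquad 
N=[\psi,\psi]=\int_0^\infty s\,e^{-as}K(s)\,ds. \tag{2}
$$
Equation (1) says that $[\psi,1]=1$, so $A\psi=a\psi$. Define
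$$
Pf=N^{-1}[f,\psi]\,\psi\quad\text{if }m>1,\qquad P=0\quad\text{if }m\le1,\qquad Q=I-P.
$$
By symmetry $[e^{tA}f,\psi]=e^{at}[f,\psi]$, so the projections $P$ and $Q$ commute with $e^{tA}$.

Define $g$ by $\hat g(t,\xi)=P_\xi\hat F(t,\xi)$. It solves the equation at each frequency and vanishes for $|\xi|\ge\sqrt\pi$. For $|\xi|<\sqrt\pi$, its density $\hat\mu=[\hat g,1]$ satisfies
$$
\hat g=\hat\mu\,\psi,\qquad \partial_t\hat\mu=(a(\xi)-1)\,\hat\mu .
$$
Thus $g$ is determined by its density, which evolves autonomously. It is *grossly determined* in the sense of Truesdell and Muncaster [TM]. This is the solution $g$ of [SZ, Theorem 8.3], where $a-1$ and $\psi$ are called $\lambda^*$ and $e_1$.

**Theorem 1** (Sukhtayev–Zumbrun [SZ, Theorem 8.6]). *Let $t\ge0$.*

*(i) If $F_0\in L^2(\mathbb R;H^1_w)$, then, with an absolute constant $C$,*
$$
\|F(t)-g(t)\|_{L^2(\mathbb R;H^{-1}_w)}\le Ce^{-t}\|F_0\|_{L^2(\mathbb R;H^1_w)} .
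$$
*(ii) If $F_0\in L^2(\mathbb R;H)$ and $\hat F_0$ is supported in a compact set $S\subset(-\sqrt\pi,\sqrt\pi)$, then*
$$
\|F(t)-g(t)\|_{L^2(\mathbb R;H)}\le C_S\,e^{-t}\|F_0\|_{L^2(\mathbb R;H)} .
$$

### Previous work

Carty [C1, C2] found the grossly determined solutions and studied the approach to them for band-limited data, without a norm estimate. Theorem 1 is proved in Sections 2–8 of [SZ]. That proof locates the spectrum, continues the resolvent in a rigged space of analytic functions, and constructs generalized eigenfunctions. It then derives a Parseval identity by contour integration and estimates the resulting singular integrals in three frequency ranges.

Kogelbauer [K1, K2, K3] studies the slow mode of this model, contour formulas for special data, and nonlinear invariant manifolds. I know of no proof of Theorem 1 other than the original one.

### What is new

Sections 2–5 give a complete proof of Theorem 1 that uses no resolvents, no complex analysis and no count of eigenvalues. It proves the following stronger statement. Put
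$$
\kappa(\xi)=\frac{\sqrt\pi+|\xi|}{\bigl|\sqrt\pi-|\xi|\bigr|},\qquad 
\|f\|_X=\|f\|+\int_{\mathbb R}\bigl|[e^{-i\eta v}f,1]\bigr|\,d\eta .
$$

**Theorem 2.** *Let $t\ge0$ and $f,\phi\in H$.*

*(a) If $|\xi|\ne\sqrt\pi$, then $\|e^{tA}Qf\|\le\kappa(\xi)\|f\|$.*

*(b) For every $\xi$, $\;|[e^{tA}Qf,\phi]|\le C\|f\|_X\|\phi\|_X$, with an absolute constant $C$.*

**Theorem 2 implies Theorem 1.** We have $\hat F-\hat g=e^{-t}e^{tA}Q\hat F_0$. So (a) and Plancherel's theorem in $x$ give (ii), with $C_S=\max_S\kappa$.

Since $(fw)'=(f'-2vf)w$ and $(1+v^2)w$ is bounded, $f\mapsto fw$ is bounded from $H^1_w$ to $H^1(\mathbb R)$. The Fourier transform maps $H^1(\mathbb R)$ boundedly into $L^1$. Hence $\|f\|_X\le C\|f\|_{H^1_w}$, and (b) gives (i). ∎

Section 6 is not needed for Theorem 1. It recovers the Parseval identity of [SZ] and shows that $\kappa(\xi)$ is the best constant in (a). It also extends (i) to $H^s_w\to H^{-s}_w$ for $s>1/2$, which is optimal, and removes the $\varepsilon$-loss from the $L^2$ decay rate in [SZ, Theorem 9.6].

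The tools are classical. The Volterra equation for the density is standard in kinetic theory. The bound on short intervals in Lemma 3 comes from renewal theory [F, Ch. XI]. The operator in (6) is used in ruin theory to remove a root of a characteristic equation [DH]. Section 4 is a wave-operator argument in the spirit of Kato [Ka]. The ratio $\omega_+/\omega_-$ there is the characteristic function of Sz.-Nagy and Foiaş [NF], which Romanov [R] applied to a related transport problem. No result from these works is assumed.

## 2. Duhamel's formula

If $\xi=0$, then $A=P$ is the orthogonal projection onto the constants. So $e^{tA}Q=Q$, and Theorem 2 is clear. By the reflection $v\mapsto-v$, we may assume from now on that $\xi>0$.

For functions of time, $\|\cdot\|_p$ is the norm of $L^p(0,\infty)$, and $(k*\rho)(t)=\int_0^tk(t-s)\rho(s)\,ds$ for $t$ of either sign. For $f\in L^1(w\,dv)$ put
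$$
h_f(t)=[e^{-i\xi vt}f,1].
$$
This is the Fourier transform of $fw$ at $\xi t$. In particular $h_1=K$. By Plancherel's theorem, $\int_{\mathbb R}|h_f|^2\,dt\le2m\|f\|^2$ for $f\in H$.

Let $u(t)=e^{tA}f$, and let $\rho(t)=[u(t),1]$ be its density, a continuous function. Duhamel's formula is
$$
e^{i\xi vt}u(t)=f+\int_0^te^{i\xi vs}\rho(s)\,ds,\qquad t\in\mathbb R. \tag{3}
$$
The right side is $C^1$ with values in $H$. Differentiating its squared norm gives
$$
\frac{d}{dt}\|u(t)\|^2=2|\rho(t)|^2. \tag{4}
$$
Pairing (3) with $e^{-i\xi vt}\phi$, for $\phi\in H$, gives
$$
[u(t),\phi]=h_{f\phi}(t)+(h_\phi*\rho)(t).\qquad\text{In particular,}\quad \rho=h_f+K*\rho. \tag{5}
$$

Suppose now that $m>1$. By (2),
$$
h_{\psi f}(t)=\int_0^\infty e^{-as}h_f(t+s)\,ds. \tag{6}
$$
Take $f=1$ here. Since $K(t+s)\le K(t)K(s)$ for $t,s\ge0$, equation (1) gives
$$
0\le h_\psi\le K\ \text{ on }[0,\infty),\qquad 
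\int_0^\infty h_\psi\,dt=\int_0^\infty\frac{1-e^{-as}}{a}K(s)\,ds=\frac{m-1}{a}. \tag{7}
$$

## 3. The renewal lemma

**Lemma 3.** *Let $f\in H$ with $Pf=0$, and let $\rho$ be the density of $e^{tA}f$.*

*(a) If $m\ne1$, then $\rho\in L^2(0,\infty)$.*

*(b) For every $m$, $\;\|\rho\|_\infty\le3\|h_f\|_\infty+6(1+2m)\|h_f\|_1$.*

*Proof.* We first show that, on $[0,\infty)$,
$$
\rho=h+k*\rho,\qquad 0\le k\le K,\qquad \|k\|_1\le1,\qquad \|h\|_p\le3\|h_f\|_p\quad(1\le p\le\infty), \tag{8}
$$
with $\|k\|_1<1$ unless $m=1$. For $m\le1$ this is (5), with $h=h_f$ and $k=K$.

For $m>1$ we have $[u(t),\psi]=0$ for all $t$. Therefore $\rho(t)=[u(t),1-c\psi]$ for any constant $c$. Choose $c=\min(1,2a)$, and note that $c>a$. Formula (5) with $\phi=1-c\psi$ gives $\rho=h+k*\rho$, where
$$
h=h_f-c\,h_{\psi f},\qquad k=K-c\,h_\psi .
$$
By (7), $0\le k\le K$ and $\|k\|_1=m-\frac ca(m-1)<1$. By (6) and Minkowski's inequality, $c\|h_{\psi f}\|_p\le\frac ca\|h_f\|_p\le2\|h_f\|_p$. This proves (8).

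(a) Young's inequality gives $(1-\|k\|_1)\|\rho\|_{L^2(0,T)}\le\|h\|_2<\infty$ for every $T$.

(b) Integrating $|\rho|\le|h|+k*|\rho|$ over $[0,T]$ gives
$$
\int_0^T|\rho(s)|\Bigl(1-\int_0^{T-s}k\Bigr)ds\le\|h\|_1 .
$$
The bracket is nonnegative. Since $k\le1$, it is at least $\frac12$ when $T-s\le\frac12$. So the integral of $|\rho|$ over any subinterval of $[0,\infty)$ of length at most $\frac12$ is at most $2\|h\|_1$. As $K$ is decreasing,
$$
|(k*\rho)(t)|\le2\|h\|_1\sum_{j\ge0}K(j/2)\le2(1+2m)\|h\|_1 .
$$
Now (b) follows from (8). ∎

## 4. Proof of Theorem 2(a)

Let $m\ne1$, so that $\kappa=(1+m)/|1-m|$. By (4), $\|u(t)\|$ is nondecreasing. We will compare its limits at $\pm\infty$.

For $r\in L^2(\mathbb R_\pm)$ define the oriented integrals
$$
(\mathcal F_\pm r)(v)=\int_0^{\pm\infty}e^{i\xi vt}r(t)\,dt .
$$
They converge in $L^2(dv)$ by Plancherel's theorem, and hence in $H$. Put $\omega_\pm=1-\mathcal F_\pm K$.

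**Step 1: a pointwise bound.** The function $y(v)=\int_0^\infty e^{ivs-s^2/4}ds$ solves $y'=2i-2vy$ with $y(0)=\sqrt\pi$. It follows that
$$
\omega_\pm(v)=1-me^{-v^2}\bigl(\pm1+iE(v)\bigr),\qquad E(v)=\frac2{\sqrt\pi}\int_0^ve^{s^2}ds. \tag{9}
$$
We have $1+E^2\ge e^{v^2}$. Indeed, both sides are even, they agree at $0$, and $(E^2)'\ge\frac8\pi ve^{v^2}\ge(e^{v^2})'$ for $v\ge0$. Hence
$$
|\omega_+|^2\ge1-2me^{-v^2}+m^2e^{-v^2}=(1-e^{-v^2})+(1-m)^2e^{-v^2}. \tag{10}
$$
Also $|\omega_-|^2=|\omega_+|^2+4me^{-v^2}$. So $\omega_\pm$ are bounded away from zero, and
$$
\Bigl|\frac{\omega_-}{\omega_+}\Bigr|^2\le1+\frac{4m}{(1-m)^2}=\kappa^2,\qquad\text{with equality at }v=0. \tag{11}
$$

**Step 2: an identity.** For $f\in H$ define
$$
W_\pm f=f+\frac{\mathcal F_\pm h_f}{\omega_\pm}.
$$
Fourier inversion gives $(\mathcal F_+-\mathcal F_-)h_f=\frac{2\pi}{\xi}wf$. The case $f=1$ reads $\omega_--\omega_+=\frac{2\pi}\xi w$. Therefore
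$$
\omega_+W_+f=\omega_-W_-f. \tag{12}
$$

**Step 3: the limits.** Suppose that the density $\rho$ of $e^{tA}f$ lies in $L^2(\mathbb R_\pm)$. Applying $\mathcal F_\pm$ to $\rho=h_f+K*\rho$ gives $\omega_\pm\mathcal F_\pm\rho=\mathcal F_\pm h_f$. By (3),
$$
e^{i\xi vt}e^{tA}f\longrightarrow f+\mathcal F_\pm\rho=W_\pm f\quad\text{in }H,\qquad t\to\pm\infty. \tag{13}
$$
With the plus sign, this holds whenever $Pf=0$, by Lemma 3(a). With the minus sign it holds for every $f\in H$, because (4) gives $2\int_{-\infty}^0|\rho|^2\le\|f\|^2$.

In particular $\|W_-f\|\le\|f\|$. Also $W_-P=0$, since $e^{tA}\psi=e^{at}\psi\to0$ as $t\to-\infty$. Monotonicity of the norm and (11)–(13) now give
$$
\|e^{tA}Qf\|\le\|W_+Qf\|\le\kappa\|W_-Qf\|=\kappa\|W_-f\|\le\kappa\|f\|.\qquad ∎
$$

This holds for all real $t$, so the spectrum of $A$ on $\ker P$ is purely imaginary. For $m>1$ it follows that $P$ is the Riesz projection at $a$, which is how [SZ] defines it.

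## 5. Proof of Theorem 2(b)

If $m\ge2$, then $\kappa\le3$ and part (a) suffices. Let $m\le2$, and write $\lesssim$ for an inequality with an absolute constant. Since $\xi\ge\sqrt\pi/2$,
$$
\|h_f\|_1+\|h_f\|_\infty\lesssim\|f\|_X .
$$
Write $Qf=f-\beta\psi$. If $m\le1$, all terms containing $\beta$ are omitted.

If $m>1$, then by (1) and (2), $N$ is the mean of a probability density on $[0,\infty)$ that is bounded by $1$. So $N\ge\frac12$, and (6) gives
$$
|\beta|=N^{-1}|h_{\psi f}(0)|\le2\|h_f\|_1 .
$$
Since $h_{Qf}=h_f-\beta h_\psi$ and $0\le h_\psi\le K$, we obtain $\|h_{Qf}\|_1+\|h_{Qf}\|_\infty\lesssim\|f\|_X$. By Lemma 3(b), the density $\rho$ of $e^{tA}Qf$ satisfies $\|\rho\|_\infty\lesssim\|f\|_X$. Finally, (5) and (6) give, for $t\ge0$,
$$
\begin{aligned}
|[e^{tA}Qf,\phi]|&=\bigl|h_{f\phi}(t)-\beta h_{\psi\phi}(t)+(h_\phi*\rho)(t)\bigr|\\
&\le\|f\|\,\|\phi\|+\bigl(|\beta|+\|\rho\|_\infty\bigr)\|h_\phi\|_1\lesssim\|f\|_X\|\phi\|_X .
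\end{aligned}
$$
This completes the proof of Theorems 2 and 1. ∎

## 6. Further consequences

### 6.1 The Parseval identity and the solution formula

By Fubini's and Plancherel's theorems,
$$
(\mathcal F_\pm h_f)(v)=\lim_{\varepsilon\downarrow0}\int\frac{f(r)w(r)\,dr}{i\xi(r-v)\pm\varepsilon}\quad\text{in }L^2(dv).
$$
So the generalized Fourier transforms of [SZ] are $\mathcal B_\xi f=W_-f$ and $\mathcal U_\xi\phi=\overline{W_+\bar\phi}$. (The formula for $\mathcal B_\xi$ printed in [SZ, Proposition 6.1] takes the other boundary value in the numerator. Their definition of $\mathcal B_\xi$ gives the one used here.)

The next proposition recovers [SZ, Theorems 7.5 and 8.1]. Negative $\xi$ follows by reflection.

**Proposition 4.** *If $0<\xi\ne\sqrt\pi$, then for $f,\phi\in H$ and $t\in\mathbb R$,*
$$
[e^{tA}f,\phi]=[e^{-i\xi vt}W_-f,\,W_+\phi]+[e^{tA}Pf,\phi]. \tag{14}
$$
*If $\xi=\sqrt\pi$, define $W_\pm$ by the same formulas for $v\neq0$, and put $\ell(f)=\int_0^\infty h_f\,dt$. Then for $f,\phi\in H^1_w$,*
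$$
[f,\phi]=\lim_{\varepsilon\downarrow0}\int\frac{v}{v-i\varepsilon}\,(W_-f)(W_+\phi)\,w\,dv+\frac\pi2\,\ell(f)\ell(\phi).
$$

*Proof.* Since $W_-P=0$, (12) gives $W_\pm Q=W_\pm$. By symmetry,
$$
[e^{tA}Qf,\phi]=[e^{(t-s)A}Qf,\;e^{sA}Q\phi].
$$
Letting $s\to+\infty$ and using (13) proves (14).

For the second formula, take $t=0$ in (14) and let $\xi\uparrow\sqrt\pi$. Then $N\to2/\pi$ and $[f,\psi]\to\ell(f)$ by dominated convergence. This gives the last term.

Put $\varepsilon=a/\xi$. By (12), the other term is $\int\Phi_\xi(v)(v-i\varepsilon)^{-1}dv$, where
$$
\Phi_\xi=\frac{v-i\varepsilon}{\omega_+}\;\omega_-\,(W_-f)(W_-\phi)\,w .
$$
The entire function $\omega_+$ vanishes at $i\varepsilon$, by (1). So $\omega_+/(v-i\varepsilon)$ is entire and converges locally uniformly as $\xi\uparrow\sqrt\pi$. By (9), its limit has no real zero. The function $\xi\mathcal F_-h_f$ is independent of $\xi$, and it lies in $H^1(\mathbb R)$ because $fw$ does. The same holds for $\phi$.

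Hence $\Phi_\xi\to\Phi_{\sqrt\pi}$ in $H^1(-1,1)\subset C^{1/2}[-1,1]$. By (10) and dominated convergence, also $\Phi_\xi/v\to\Phi_{\sqrt\pi}/v$ in $L^1(|v|>1)$. Subtracting $\Phi(0)$ on $[-1,1]$ shows that, uniformly in $\varepsilon>0$,
$$
\Bigl|\int\frac{\Phi(v)}{v-i\varepsilon}\,dv\Bigr|\lesssim\|\Phi\|_{C^{1/2}[-1,1]}+\|\Phi/v\|_{L^1(|v|>1)} .
$$
We may therefore replace $\Phi_\xi$ by $\Phi_{\sqrt\pi}=v\,(W_-f)(W_+\phi)\,w$ in the limit. ∎

### 6.2 Optimality

The rate in Theorem 1(ii) cannot be improved, since (4) gives $\|e^{tA}Qf\|\ge\|Qf\|$ for $t\ge0$. For $0<s<1$, let $H^s_w$ be the complex interpolation space between $H$ and $H^1_w$, and let $H^{-s}_w$ be its dual.

**Proposition 5.** *(a) For $|\xi|\ne\sqrt\pi$, $\;\sup_{t\ge0}\|e^{tA}Q\|_{H\to H}=\kappa(\xi)$.*

*(b) Theorem 1(i) holds with $H_w^{\pm s}$ in place of $H_w^{\pm1}$ for every $s\in(\frac12,1]$, with $C$ depending on $s$. It fails for $s=\frac12$.*

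*Proof.* (a) The case $\xi=0$ is clear, so let $\xi>0$. Call the supremum $M$. Then $\|e^{tA}Qf\|\le M\|e^{-tA}Qf\|$ for $t\ge0$. Letting $t\to\infty$ and using (12) and (13) gives
$$
\|(\omega_-/\omega_+)W_-f\|\le M\|W_-f\|,\qquad f\in H.
$$
The range of $W_-$ contains $W_-e^{tA}1=e^{-i\xi vt}/\omega_-$ for all real $t$. It is therefore dense in $H$, by uniqueness of Fourier transforms. So $M\ge\sup|\omega_-/\omega_+|=\kappa$, by (11).

(b) By interpolation, $f\mapsto fw$ maps $H^s_w$ boundedly into $H^s(\mathbb R)$. For $s>\frac12$ this gives $\|f\|_X\le C_s\|f\|_{H^s_w}$, and Theorem 2(b) applies.

Suppose the estimate held for $s=\frac12$. Take $t=0$ and $\hat F_0=\chi(\xi)f(v)$, with $\chi\in L^2$ arbitrary and $f\in C_c^\infty$ real. By continuity in $\xi$,
$$
N^{-1}|[f,\psi]|^2=|[Pf,f]|\le C\|f\|_{H^{1/2}_w}^2\le C'\|f\|^2_{H^{1/2}(\mathbb R)}\qquad(|\xi|<\sqrt\pi).
$$
As $\xi\uparrow\sqrt\pi$, we have $N\to2/\pi$ and
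$$
\operatorname{Re}[f,\psi]=\int\frac{a\,f(v)w(v)}{a^2+\xi^2v^2}\,dv\to f(0).
$$
Point evaluation would then be bounded on $H^{1/2}(\mathbb R)$, which is false. ∎

### 6.3 Arbitrary $L^2$ data

Fix $\xi_0\in(0,\sqrt\pi)$. Put $a_0=a(\xi_0)$ and $\hat g^{\xi_0}=\mathbf 1_{|\xi|\le\xi_0}\,\hat g$. Using the Gearhart–Prüss theorem, [SZ, Theorem 9.6] proves the following estimate with exponent $a_0-1+\varepsilon$, for any $\varepsilon>0$.

**Proposition 6.** *For $F_0\in L^2(\mathbb R;H)$ and $t\ge0$, in the norm of $L^2(\mathbb R;H)$,*
$$
\|F(t)-g^{\xi_0}(t)\|\le C\,e^{(a_0-1)t}\|F_0-g^{\xi_0}(0)\|\le C'e^{(a_0-1)t}\|F_0\|,
$$
*where $C$ and $C'$ depend only on $\xi_0$.*

*Proof.* Theorem 2(a) gives the second inequality, and it handles the frequencies $|\xi|\le\xi_0$ in the first. It remains to show that $\|e^{tA}\|\le Ce^{a_0t}$ for $\xi>\xi_0$. Fix $\xi_1\in(\xi_0,\sqrt\pi)$.

For $\xi_0<\xi\le\xi_1$, write $e^{tA}=e^{tA}Q+e^{at}(I-Q)$. The bound follows from Theorem 2(a) and $a\le a_0$.

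For $\xi>\xi_1$, equation (1) gives
$$
\int_0^\infty e^{-a_0s}K(s)\,ds\le\theta:=\int_0^\infty e^{-a_0s-\xi_1^2s^2/4}\,ds<1 .
$$
Multiply $\rho=h_f+K*\rho$ by $e^{-a_0t}$ and apply Young's inequality on finite intervals. This gives $\|e^{-a_0\cdot}\rho\|_2\le(1-\theta)^{-1}\sqrt{2m}\,\|f\|$. By (4),
$$
\|e^{tA}f\|^2\le\bigl(1+4m(1-\theta)^{-2}e^{2a_0t}\bigr)\|f\|^2 .
$$
Since $m\le\sqrt\pi/\xi_1$, the bound follows. ∎
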